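# Exact Inference with Prescribed Potentials in Unbounded-Treewidth Model Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact inference on an arbitrary fixed family of discrete graphical models. The family prescribes both the graphs and the potentials. The input is a model of the family together with soft evidence, i.e., a weight for each state of each variable, and the output is the resulting partition function. The junction tree algorithm solves this problem in polynomial time when treewidth is bounded. The known converses either let an adversary choose the potentials or concern a particular model. We prove a converse for *every* family of strictly positive models of bounded degree and domain size: if models of large treewidth can be constructed efficiently in the family, then inference is #P-hard under ZPP reductions. Hard constraints are also allowed, provided that each variable has a safe state. It follows that treewidth governs weighted model counting on all families of monotone formulas with bounded clause size and degree. It also follows that the classification of queries by Amarilli, Bourhis, and Senellart, proved for the size of OBDDs, holds for the complexity of probabilistic query evaluation.

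## 1 Introduction

Exact inference in a graphical model takes time exponential only in its treewidth [18]. A long line of work tries to do better by exploiting the numbers in the model as well as its graph, through context-specific independence, repeated parameters, or compilation to circuits [6, 10, 13]. In this paper we ask how far this can go when a model is fixed and must answer queries under varying evidence.

The existing lower bounds leave this question open. Chandrasekaran, Srebro, and Harsha [9] showed that inference is hard on graph families of unbounded treewidth, but their reduction chooses the potentials. It does not exclude that some *given* family of large-treewidth models has potentials that make it easy. For prescribed potentials, Amarilli and Monet [3] proved hardness on every treewidth-constructible graph family for two models, those of matchings and of edge covers. Could another choice of local potentials escape the treewidth barrier?

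We show that it cannot, for sparse models whose potentials are positive. More generally, we allow *permissive* models, in which each variable has a state that never violates a constraint. Treewidth always refers to the minimal Markov graph of the distribution, so a potential with no effect creates no edge. The definitions are in Section 2.

> **Result 1.** Let $\mathcal M$ be any treewidth-constructible family of permissive graphical models of bounded degree and domain size. Given a model of $\mathcal M$ and nonnegative rational weights on the states of its variables, computing the partition function is #P-hard under ZPP reductions.

The potentials may have any bounded arity, may differ from place to place, and need not come from a finite list. The result covers Ising and Potts models with arbitrary prescribed couplings, Bayesian networks with positive tables, and monotone CNF formulas. Up to the constructibility requirement, bounded treewidth is thus the exact condition for tractability. Section 6 shows that the hardness claim fails if we drop the degree bound, permissiveness, or the evidence.

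Our proof follows the plan of [3]. We reduce from counting the matchings of a 3-regular planar graph $H$, and we extract a subdivision of $H$ from the model. We then choose weights so that its uncontrolled paths all *emulate* one standard edge, using interpolation and a final rounding step. Two new difficulties arise.

First, we know nothing about the potentials, so the vertices of $H$ must be emulated too. We place each vertex near a zero of its own partition function and make each edge weak. The matchings then form the lowest-order term of the whole partition function (Section 3).

Second, weights can delete variables but not potentials. Unwanted potentials may therefore connect distant parts of the subdivision. We first assume that there are no such shortcuts (Section 4), and then show how to eliminate them (Section 5). Section 6 derives the consequences for formulas and queries. Three preliminary facts are proved in the appendix.

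**Related work.** Besides [9], lower bounds with adversarial potentials were given by Marx [19] and by Kwisthout, Bodlaender, and van der Gaag [17], over unbounded domains. The dichotomies for partition functions and counting CSPs [7, 8] make the opposite choice: they fix the potentials and let the adversary choose the graph. Here the reduction chooses neither.

For monotone formulas of bounded clause size and degree, Amarilli, Capelli, Monet, and Senellart [2] proved that several circuit classes need size exponential in the treewidth. Amarilli, Bourhis, and Senellart [1] characterized the connected queries that need large OBDDs on all unbounded-treewidth instance families. As noted in [3], such size bounds do not rule out other algorithms. To our knowledge, the corresponding hardness statements were open.

Some of our tools come from elsewhere. The link between connectivity and irreducibility is used by Dalvi and Suciu [12] and by Kenig and Suciu [15]. Extracting a lowest-order term is the degeneration method of algebraic complexity [5]. The proof of Proposition 5.2 adapts to hypergraphs the ball-contraction argument of Korhonen's induced grid theorem [16].

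## 2 Preliminaries

**Reductions.** A *ZPP algorithm* is a randomized polynomial-time algorithm that never errs, but may report failure with probability at most $1/2$. Repetition makes this probability exponentially small, so such algorithms compose. A *ZPP reduction* is a ZPP algorithm with an oracle. We write $\#\mathrm{Matching}(H)$ for the number of matchings of a graph $H$. Computing it is #P-hard on simple 3-regular planar graphs [21] (see [3] regarding simplicity).

**Models and problem studied.** A *model* has a finite set of variables with finite domains. It also has *potentials*, which are tables $\psi$ of nonnegative rationals, each depending on a set of variables called its *scope*. The weight of an assignment $x$ is $W(x)=\prod_\psi\psi(x)$. A family has *bounded degree and domain size* if there is a constant bounding both the domain sizes and the number of variables that share a scope with any one variable.

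A model is *permissive* if every domain has a state $0$ such that $W(0,\dots,0)>0$ and resetting a variable to $0$ always keeps a positive weight positive. Strictly positive models are permissive. The *Markov graph* joins two variables when they are not conditionally independent given all the others. The *treewidth* of the model is that of this graph.

The problem $\mathrm{Inference}(\mathcal M)$ asks, given a model of $\mathcal M$ and rationals $\lambda_{v,a}\ge0$, for the value
$$\sum_x W(x)\prod_v\lambda_{v,x_v}.$$
This is the network polynomial [13]. For a Bayesian network and weights in $[0,1]$, it is the probability of virtual evidence [20].

**Definition 2.1** (after [1, 3]). A family is *treewidth-constructible* if, from $k$ in unary, one can compute in polynomial time a member of treewidth at least $k$.

**Canonical form.** A *hypergraph* has a set $V$ of variables and a set of nonempty subsets of $V$, which we call *interactions*. Its *graph* joins two variables that lie in a common interaction. The degree and the treewidth of the hypergraph are the maximum degree and the treewidth of this graph. If the degree is at most $\Delta$, then interactions have at most $\Delta+1$ elements.

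For a hypergraph $M$ and $U\subseteq V$, the restriction $M[U]$ keeps the variables of $U$ and the interactions *contained* in $U$. We call $U$ *connected* if the graph of $M[U]$ is connected.

A *system* is a hypergraph in which every interaction $f$ has a rational weight $\theta_f\ge0$ with $\theta_f\ne1$, and no interaction strictly contains one of weight $0$. We put
$$w(X)=\prod_{f\subseteq X}\theta_f,\qquad \lambda^X=\prod_{v\in X}\lambda_v,\qquad Z_U(\lambda)=\sum_{X\subseteq U}w(X)\,\lambda^X.$$
A set $X$ is *feasible* if $w(X)>0$. Every proper subset of an interaction is feasible.

The first fact is a form of the Hammersley–Clifford factorization [4] (see Appendix A).

**Fact 2.2.** *From a permissive model of bounded degree and domain size, we can compute in polynomial time a system of bounded degree and no smaller treewidth. For this system, evaluating $Z_V$ at a nonnegative rational point takes one inference query on the model. Moreover, inference on a model of treewidth $k$ takes time $2^{O(k)}$ times a polynomial.*

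The next fact holds whatever the weights $\theta_f$ are (see Appendix B).

**Fact 2.3.** *If $U$ is connected, then there is no partition of $U$ into nonempty sets $A,B$ such that $w(X)=w(X\cap A)\,w(X\cap B)$ for all $X\subseteq U$. Hence $Z_U$ is irreducible unless it is constant.*

Last, interpolation lets us leave the nonnegative orthant (see Appendix C).

**Fact 2.4.** *With an oracle for $Z_V$ at nonnegative rational points, we can compute in polynomial time, for any $U\subseteq V$:*

1. *the polynomial $Z_U(\lambda(\varepsilon))$, when the $\lambda_v(\varepsilon)$ are given polynomials of degree at most $2$ over $\mathbb Q(i)$;*
2. *the sum $\sum_{X\subseteq U}w(X)g(X)\lambda^X$, when $\lambda$ is rational and $g$ is a given rational-valued function of boundedly many variables.*

**Treewidth and topological minors.** We use the following standard properties.

- Taking a minor does not increase treewidth.
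- Contracting disjoint vertex sets of size at most $\beta$ divides $\mathrm{tw}+1$ by at most $\beta$.
- For every $k$ there is a *wall* of treewidth at least $k$. This is a planar graph with $O(k^2)$ vertices, all of degree $2$ or $3$.

The *line graph* $L(M)$ has the interactions of $M$ as nodes, two of them being adjacent if they intersect. If $M$ has degree at most $\Delta$, then $L(M)$ has degree at most $(\Delta+1)2^\Delta$. Replacing each node of a bag by its elements shows that
$$\mathrm{tw}(M)+1\le(\Delta+1)\,(\mathrm{tw}(L(M))+1).\tag{1}$$

We rely on the polynomial grid-minor theorem of Chekuri and Chuzhoy, in the form stated in [3].

**Theorem 2.5** ([11]). *There are a constant $c_0$ and a ZPP algorithm with the following property. Given a planar graph $H$ of maximum degree $3$ and a graph $G$ with $\mathrm{tw}(G)\ge|V_H|^{c_0}$, it finds a subgraph of $G$ that is a subdivision of $H$.*

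## 3 Proof When the System Has a Skeleton

Throughout this section and the next, $M$ is a system of degree at most a constant $\Delta$. The graph $H=(V_H,E_H)$ is simple, 3-regular, and planar, with $n$ vertices and $m$ edges. We start with the case where $M$ already has the shape of $H$.

**Definition 3.1.** An *$H$-skeleton* consists of pairwise disjoint nonempty sets of variables $K_p$ for $p\in V_H$ and $T_e$ for $e\in E_H$. Each $T_e$ has at most $\Delta+1$ elements and contains a distinguished *switch* $v_e$. Writing $U$ for the union of all these sets, we require the following.

- **(S1)** Each $K_p$ is connected, and so is $K_p\cup T_e\cup K_q$ for each edge $e=pq$.
- **(S2)** Every interaction contained in $U$ lies inside some $K_p$, or lies inside some $T_e\setminus\{v_e\}$, or contains some $v_e$ and lies inside $K_p\cup T_e\cup K_q$, where $e=pq$.

**Proposition 3.2.** *There is a ZPP algorithm that, given $H$, $M$, an $H$-skeleton, and an oracle for $Z_V$ at nonnegative rational points, computes $\#\mathrm{Matching}(H)$.*

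The proof has five steps. We describe how each edge acts on its endpoints, and we bring these actions to a common form. We then tune the vertices, read off the matchings, and round.

**Step 1: Describing the behavior of an edge.** Fix $e=pq$. For $X\subseteq K_p$, $Y\subseteq K_q$, and $D\subseteq T_e$, let $g_D(X,Y)$ be the product of the $\theta_f$ over the interactions $f\subseteq X\cup Y\cup D$ that meet $T_e$. By (S2), we have $g_D(X,Y)=w(D)$ when $v_e\notin D$.

Give positive weights $\mu$ to the variables of $T_e\setminus\{v_e\}$, and define
$$\gamma_e=Z_{T_e\setminus\{v_e\}}(\mu)>0,\qquad \rho_e(X,Y)=\frac1{\gamma_e}\sum_{v_e\in D\subseteq T_e}g_D(X,Y)\,\mu^{D\setminus\{v_e\}}.$$
Summing out the sets $T_e$ gives, again by (S2),
$$\frac{Z_U}{\prod_e\gamma_e}=\sum_{(X_p\subseteq K_p)_p}\ \prod_p w(X_p)\lambda^{X_p}\prod_{e=pq}\bigl(1+\lambda_{v_e}\,\rho_e(X_p,X_q)\bigr).\tag{2}$$

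Only feasible sets contribute to (2), so we regard $\rho_e$ as a function on pairs of feasible sets. It depends only on the neighbors of $v_e$ that $X$ and $Y$ contain. As subsets of feasible sets are feasible, $\rho_e$ is described by a table of constant size.

**Fact 3.3.** *We can choose $\mu$ with entries in $\{1,2,3\}$ so that $\rho_e$ depends on both of its arguments.*

*Proof.* Suppose that no $g_D$ depends on $Y$, on feasible pairs. Then $w(X\cup D\cup Y)=w(X\cup D)\,w(Y)$ for all $X,D,Y$, since both sides vanish when $X$ or $Y$ is infeasible. This contradicts (S1) and Fact 2.3.

So some difference $\gamma_e\cdot(\rho_e(X,Y)-\rho_e(X,Y'))$ is a nonzero multilinear polynomial in $\mu$. By symmetry, the same holds for a difference in the first argument. The product of these two polynomials has degree at most $2$ in each variable. It is therefore nonzero at some point with entries in $\{1,2,3\}$, which we find by exhaustive search. ∎

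**Step 2: Emulating a standard edge.** Call a function on pairs of feasible sets *additive* if it has the form $\alpha(X)+\beta(Y)$. Let $\varepsilon$ be an indeterminate, and let $t_e$ be a number to be chosen in Step 5. We distinguish two cases.

- If $\rho_e$ is not additive, set $\lambda_{v_e}=\varepsilon^2t_e^2$. Put $\alpha_{e,p}=\alpha_{e,q}=0$ and $\kappa_e=\rho_e$.
- If $\rho_e$ is additive, write $\rho_e(X,Y)=\alpha_{e,p}(X)+\alpha_{e,q}(Y)$, where $\alpha_{e,p}(X)=\rho_e(X,\emptyset)$. Set $\lambda_{v_e}=\varepsilon t_e$, and put $\kappa_e(X,Y)=-\alpha_{e,p}(X)\,\alpha_{e,q}(Y)$.

In both cases,
$$1+\lambda_{v_e}\rho_e(X,Y)=\bigl(1+\varepsilon t_e\alpha_{e,p}(X)\bigr)\bigl(1+\varepsilon t_e\alpha_{e,q}(Y)\bigr)+\varepsilon^2t_e^2\,\kappa_e(X,Y).\tag{3}$$

Moreover, $\kappa_e$ is *not additive* in either case. In the second case, this is because both $\alpha_{e,p}$ and $\alpha_{e,q}$ are nonconstant by Fact 3.3. Hence the mixed difference
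$$\kappa_e(X,Y)-\kappa_e(X',Y)-\kappa_e(X,Y')+\kappa_e(X',Y')=-\bigl(\alpha_{e,p}(X)-\alpha_{e,p}(X')\bigr)\bigl(\alpha_{e,q}(Y)-\alpha_{e,q}(Y')\bigr)$$
is nonzero for some arguments, whereas it always vanishes for an additive function.

**Step 3: Placing each vertex at a zero.** By (S1), every variable of $K_p$ belongs to an interaction of size at least $2$, so it forms a feasible singleton. Thus $Z_{K_p}$ involves all variables of $K_p$, and it is irreducible by Fact 2.3.

Pick $x_p\in K_p$ and write $Z_{K_p}=A_p+\lambda_{x_p}B_p$, where $A_p$ and $B_p$ do not involve $\lambda_{x_p}$. A *regular zero* of $Z_{K_p}$ is a rational point at which $B_p\ne0$ and $\lambda_{x_p}=-A_p/B_p$. For $e=pq$, define the multilinear polynomial
$$R_e=\sum_{X\subseteq K_p,\;Y\subseteq K_q}w(X)\,w(Y)\,\kappa_e(X,Y)\,\lambda^X\lambda^Y.$$

**Lemma 3.4.** *There are regular zeros of $Z_{K_p}$ and of $Z_{K_q}$ at which $R_e\ne0$.*

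*Proof.* Let $\mathcal A$ and $\mathcal B$ be the spaces of rational multilinear polynomials in the variables of $K_p$ and of $K_q$, respectively. Suppose that $S=S_0+\lambda_{x_p}S_1\in\mathcal A$ vanishes at all regular zeros of $Z_{K_p}$. Then $S_0B_p=S_1A_p$, that is, $S\,B_p=S_1Z_{K_p}$.

The irreducible polynomial $Z_{K_p}$ does not divide $B_p$, so it divides $S$. As $S$ is multilinear and $Z_{K_p}$ involves every variable, the quotient is a constant. By duality, the evaluations at regular zeros span the linear forms on $\mathcal A$ that vanish on $Z_{K_p}$. The same holds for $\mathcal B$ and $Z_{K_q}$.

Now suppose that $R_e\in\mathcal A\otimes\mathcal B$ vanishes at all pairs of regular zeros. Then its image in $(\mathcal A/\mathbb QZ_{K_p})\otimes(\mathcal B/\mathbb QZ_{K_q})$ is zero. So $R_e=S\,Z_{K_q}+Z_{K_p}S'$ for some $S\in\mathcal A$ and $S'\in\mathcal B$. Writing $S_X$ and $S'_Y$ for their coefficients, we get for feasible $X$ and $Y$ that
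$$\kappa_e(X,Y)=\frac{S_X}{w(X)}+\frac{S'_Y}{w(Y)}.$$
Thus $\kappa_e$ is additive, contradicting Step 2. ∎

For every $p$, draw the weights of $K_p\setminus\{x_p\}$ independently and uniformly from $\{1,\dots,8m|V|\}$. Then $B_p>0$, and we complete these weights to a regular zero. Call the resulting point $\lambda^*$, and let $c_e=R_e(\lambda^*)$.

By Lemma 3.4, the quantity $B_pB_qc_e$ is a nonzero polynomial in the random weights, of degree at most $2|V|$. By the Schwartz–Zippel lemma, all the $c_e$ are nonzero with probability at least $3/4$. We compute $\lambda^*$ and the $c_e$ using Fact 2.4, and we report failure if some $c_e$ is zero.

**Step 4: Reading off the matchings.** We now perturb the zero. Set $\lambda_{x_p}=\lambda^*_{x_p}+\eta_p\varepsilon$, and keep the other weights of $K_p$ as in $\lambda^*$. Define
$$N_p(\varepsilon)=\sum_{X\subseteq K_p}w(X)\lambda^X\prod_{e\ni p}\bigl(1+\varepsilon t_e\alpha_{e,p}(X)\bigr).$$
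Its constant term is $Z_{K_p}(\lambda^*)=0$. Its coefficient of $\varepsilon$ is
$$\eta_pB_p(\lambda^*)+\sum_{e\ni p}t_e\sum_{X\subseteq K_p}w(X)\,\alpha_{e,p}(X)\,(\lambda^*)^X.$$
Given the $t_e$, Fact 2.4 lets us compute the value of $\eta_p$ that makes this coefficient equal to $1$. Then $N_p=\varepsilon+O(\varepsilon^2)$.

**Fact 3.5.** *With these weights, the coefficient of $\varepsilon^n$ in $Z_U/\prod_e\gamma_e$ is*
$$\sum_{F\text{ matching of }H}\ \prod_{e\in F}c_et_e^2.\tag{4}$$

*Proof.* Substitute (3) into (2). Expand according to the set $F\subseteq E_H$ of edges that take the last term of (3), and let $V(F)$ be the set of their endpoints.

Each edge of $F$ contributes a factor $\varepsilon^2$. For each vertex $p\notin V(F)$, the sum over $X_p$ splits off as the factor $N_p$. So the term of $F$ is divisible by $\varepsilon^{2|F|+n-|V(F)|}$. This exponent is at least $n$, with equality exactly when $F$ is a matching.

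When $F$ is a matching, the remaining sums split along its edges. An edge $e\in F$ contributes $\varepsilon^2t_e^2(c_e+O(\varepsilon))$, and each unmatched vertex contributes $\varepsilon+O(\varepsilon^2)$. ∎

**Step 5: Rounding.** The ideal value $t_e=c_e^{-1/2}$ may be irrational, so we approximate it, as is done in [3]. The number $c_e$ is a nonzero rational of polynomial bit length. In polynomial time we can therefore find $t_e\in\mathbb Q\cup i\mathbb Q$ with
$$|c_et_e^2-1|\le\delta,\qquad\text{where }\delta=\frac{2^{-m}}{8m}.$$
We compute (4) exactly by Fact 2.4. It differs from $\#\mathrm{Matching}(H)$ by at most $2^m((1+\delta)^m-1)\le1/4$, so rounding gives the answer. This proves Proposition 3.2. ∎

## 4 Proof When the Subdivision Has No Shortcuts

We next build a skeleton from a subdivision of $H$ in the line graph of $M$. The nodes of such a subdivision are interactions, and consecutive nodes intersect. Other interactions may be contained in their union, and we only require that these stay local.

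**Definition 4.1.** Let $D\ge1$. A subdivision $S$ of $H$ in $L(M)$ is *$D$-clean* if the following two conditions hold.

- Each edge of $H$ is represented by a path of length greater than $3D$.
- Let $U_S$ be the union of the nodes of $S$. Whenever an interaction contained in $U_S$ meets two nodes of $S$, these nodes are at distance at most $D$ in $S$.

**Proposition 4.2.** *From a $D$-clean subdivision of $H$, we can compute an $H$-skeleton in polynomial time.*

We identify the vertices of $H$ with the branch nodes of $S$. Two nodes that share a variable are at distance at most $D$, because one of them is an interaction that meets both.

**Step 1: Splitting the variables.** For $p\in V_H$, let $J_p$ be the union of the nodes at distance at most $D$ from $p$ in $S$. This set is connected. Distinct branch nodes are more than $3D$ apart, so no interaction contained in $U_S$ meets two of the sets $J_p$. In particular, these sets are disjoint.

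Now consider a variable of $U_S$ outside all the $J_p$. The nodes containing it are at distance more than $D$ from every branch node, and at most $D$ from each other. Hence they lie on the path of a single edge $e$. Let $C_e$ be the set of variables assigned to $e$ in this way.

**Fact 4.3.** *Every interaction $f\subseteq U_S$ lies inside some $J_p$, or inside $J_p\cup C_e\cup J_q$ for some edge $e=pq$.*

*Proof.* If $f$ meets no $C_e$, then it lies inside a single $J_p$. Otherwise, let $f$ meet $C_e$. Then $f$ meets a node on the path of $e$ that is more than $D$ away from both ends. So every node that meets $f$ lies on this path. Such a node is more than $3D$ away from all branch nodes other than $p$ and $q$. Hence every variable of $f$ belongs to $J_p$, $J_q$, or $C_e$. ∎

The nodes on the path of $e=pq$ lie inside $J_p\cup C_e\cup J_q$ as well. Indeed, such a node cannot meet $C_{e'}$ for $e'\ne e$. It cannot meet $J_{p'}$ for $p'\notin\{p,q\}$ either, as it would then be within distance $2D$ of $p'$. So $J_p$ and $J_q$ lie in one component of $M[J_p\cup C_e\cup J_q]$.

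**Step 2: Choosing the switches.** By deleting variables greedily, find an inclusion-minimal set $C'_e\subseteq C_e$ such that $J_p$ and $J_q$ lie in one component of $M[J_p\cup C'_e\cup J_q]$. This set is nonempty, and by minimality $J_p\cup C'_e\cup J_q$ is connected.

Let $v_e$ be any element of $C'_e$. By minimality, deleting $v_e$ leaves $J_p$ and $J_q$ in two distinct components, which we call $K_{e,p}$ and $K_{e,q}$. Define
$$T_e=C'_e\setminus(K_{e,p}\cup K_{e,q}),\qquad K_p=\bigcup_{e\ni p}K_{e,p}.$$

These sets are pairwise disjoint, and (S1) holds. For (S2), apply Fact 4.3. An interaction inside $J_p\cup C'_e\cup J_q$ that avoids $v_e$ lies in a single component after $v_e$ is deleted. So it lies inside $K_p$, inside $K_q$, or inside $T_e\setminus\{v_e\}$.

It remains to bound $|T_e|$. Take a shortest sequence of interactions inside $J_p\cup C'_e\cup J_q$ that leads from $J_p$ to $J_q$, with consecutive members intersecting. By minimality of $C'_e$, the sequence covers $C'_e$. As it is shortest, the members that contain $v_e$ are consecutive. The earlier members lie inside $K_{e,p}$, and the later ones inside $K_{e,q}$. Thus $T_e$ consists of $v_e$ and of neighbors of $v_e$, so $|T_e|\le\Delta+1$. This proves Proposition 4.2. ∎

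## 5 Proof for Arbitrary Models

We now prove the statement from which all our hardness results follow.

**Theorem 5.1.** *For every $\Delta$ there are a constant $c$ and a ZPP algorithm with the following property. The algorithm receives a simple 3-regular planar graph $H$, a system $M$ of degree at most $\Delta$ and treewidth at least $|V_H|^c$, and an oracle for $Z_V$ at nonnegative rational points. It computes $\#\mathrm{Matching}(H)$.*

By Propositions 3.2 and 4.2, it suffices to find a clean subdivision of $H$. We proceed in three steps. We first delete variables until no small four-armed configuration is left. We then show that a shortcut would create such a configuration. Last, we apply both facts twice, to the system and to its line graph.

**Step 1: Removing small spiders.** Consider a hypergraph of degree at most $\Delta$. A *spider* consists of a connected set $C$ and four pairwise disjoint connected sets $R_1,\dots,R_4$, called *arms*. Each arm must meet $C$ and satisfy $|R_j\setminus C|>3(\Delta+1)$. The *size* of the spider is the size of the union of these five sets.

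**Proposition 5.2.** *For all $\Delta$ and $s$ there are a constant $c_1$ and a ZPP algorithm with the following property. Given $k\ge2$ and a hypergraph $M$ of degree at most $\Delta$ and treewidth at least $k^{c_1}$, it finds a set $U$ such that $M[U]$ has treewidth at least $k$ and no spider of size at most $s$.*

*Proof.* Color the variables greedily with a constant number of colors, so that variables of the same color are at distance more than $2s+1$ in the graph of $M$. Start with $U=V$, and perform one round for each color.

We show that a round can delete variables so that no spider of size at most $s$ contains a variable of its color, while treewidth drops only polynomially. Later deletions create no spiders. As the number of rounds is constant, this proves the proposition.

*The round.* Let $G$ be the graph of the current hypergraph $M[U]$. For each $z\in U$ of the current color, let $B_z$ be the ball of radius $s$ around $z$ in $G$. Its *rim* $O_z$ consists of the variables at distance exactly $s$ from $z$, and its *interior* is $B_z\setminus O_z$.

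An interaction of $M[U]$ that meets the interior is contained in $B_z$. It follows that $B_z$ is a connected set. The balls have bounded size, are disjoint, and are pairwise nonadjacent.

Contract each ball in $G$ to a single node, which reduces treewidth by at most a constant factor. By Theorem 2.5, we find in the contracted graph a subdivided wall $S$ whose treewidth is polynomially related to that of $G$.

Represent each edge of $S$ by an edge of $G$. At most three of these edges end in a given ball $B_z$. Their ends in $B_z$ lie on the rim, and we call them the *terminals* of $z$. Choose greedily an inclusion-minimal subset $X_z$ of the interior such that all terminals lie in one component of $M[X_z\cup O_z]$. If there is at most one terminal, then $X_z$ is empty. Delete the rest of the interior of every ball, and let $U'$ be the set that remains.

*Treewidth is preserved.* Each edge chosen for $S$ has an end outside all the balls. An interaction witnessing this edge therefore avoids all interiors, and it survives in $M[U']$. The terminals of each ball are still connected within that ball. Hence $S$ is a minor of the graph of $M[U']$.

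*Spiders are destroyed.* Suppose that $M[U']$ has a spider $C,R_1,\dots,R_4$ of size at most $s$ that contains $z$. Its union $Y$ is connected, so it lies within distance $s-1$ of $z$. Thus $Y\subseteq X_z$. By minimality of $X_z$, the set $Y$ lies in the component of the terminals.

From each terminal, take a shortest sequence of interactions of $M[X_z\cup O_z]$ leading to $Y$, with consecutive members intersecting. Only the last member of such a sequence meets $Y$. If this last member misses $C$, select one arm that it meets.

At most three arms are selected, so some arm $R_j$ is not. The sequences, the set $C$, and the other three arms together form a connected set containing all terminals. This set meets $R_j$ only within $C$ and the at most three last members. As $|R_j\setminus C|>3(\Delta+1)$, it avoids some variable of $R_j$. That variable can be removed from $X_z$, contradicting minimality. ∎

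**Step 2: Turning a shortcut into a spider.** The next lemma is stated for general sets $Y_u$ so that we can use it twice.

**Lemma 5.3.** *For all $\Delta\ge1$ and $d\ge0$ there are constants $s$, $g$, and $d'\ge1$ with the following property. Let $M$ be a hypergraph of degree at most $\Delta$ with no spider of size at most $s$. Let $S$ be a graph of minimum degree at least $2$ and girth greater than $g$. Assign to each node $u$ of $S$ a nonempty connected set $Y_u$ of at most $\Delta+1$ variables, such that:*

- *$Y_u\cup Y_{u'}$ is connected whenever $u$ and $u'$ are adjacent in $S$;*
- *$Y_u\cap Y_{u'}=\emptyset$ whenever $u$ and $u'$ are at distance more than $d$ in $S$.*

*Then no interaction meets both $Y_u$ and $Y_{u'}$ for nodes $u,u'$ at distance more than $d'$ in $S$.*

*Proof.* Put
$$a=(d+1)\bigl((4d+10)(\Delta+1)+2\bigr),\qquad s=(4a+3)(\Delta+1),\qquad g=4a,\qquad d'=2a+d.$$
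Suppose that an interaction $f$ meets $Y_u$ and $Y_{u'}$, where $u$ and $u'$ are more than $d'$ apart. By the assumptions on degree and girth, $S$ has shortest paths $u_{-a},\dots,u_a$ and $u'_{-a},\dots,u'_a$ with $u_0=u$ and $u'_0=u'$.

Let $C$ be the union of $f$ and of the sets $Y_{u_j}$ and $Y_{u'_j}$ for $|j|\le d+1$. It is connected, and $|C|\le(4d+7)(\Delta+1)$. Each of the two paths gives two arms: the union of its sets with $d+1\le j\le a$, and the union of those with $-a\le j\le-(d+1)$.

The arms are connected and meet $C$. They are pairwise disjoint, because nodes of different arms are more than $d$ apart. Within one arm, sets whose indices differ by more than $d$ are disjoint. So each arm has at least
$$\frac{a-d}{d+1}>(4d+10)(\Delta+1)\ge|C|+3(\Delta+1)$$
elements. We have found a spider of size at most $s$, a contradiction. ∎

**Step 3: Extracting a clean subdivision.** Let $\Delta_L=(\Delta+1)2^\Delta$. Let $s_1,g_1,d_1$ be the constants of Lemma 5.3 for the parameters $(\Delta_L,0)$. Let $s_2,g_2,D$ be its constants for the parameters $(\Delta,d_1)$. Fix an integer $\ell>\max(g_1,g_2,3D)$. We perform three extractions.

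1. By Proposition 5.2, find a restriction $M_1=M[U_1]$ of large treewidth with no spider of size at most $s_2$.
2. By (1), the graph $L(M_1)$ has large treewidth. View it as a hypergraph of degree at most $\Delta_L$ whose interactions are its edges. By Proposition 5.2, find an induced subgraph $L_1$ of large treewidth with no spider of size at most $s_1$.
3. Replace each edge of $H$ by a path of length $\ell$. By Theorem 2.5, find a subdivision $S$ of this graph in $L_1$.

Each extraction loses only a polynomial in the treewidth. So all three apply when $\mathrm{tw}(M)\ge|V_H|^c$, for a constant $c$ that depends only on $\Delta$.

The graph $S$ has minimum degree $2$ and girth greater than $\ell$. Apply Lemma 5.3 to $L_1$, with $Y_u=\{u\}$. It shows that nodes of $S$ at distance more than $d_1$ are nonadjacent in $L_1$. As $L_1$ is an induced subgraph of $L(M_1)$, these nodes are disjoint interactions.

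We may therefore apply Lemma 5.3 to $M_1$, taking for $Y_u$ the interaction $u$ itself. It shows that no interaction of $M_1$ meets two nodes of $S$ at distance more than $D$. Every interaction of $M$ contained in $U_S$ belongs to $M_1$. Hence $S$ is $D$-clean, and Theorem 5.1 follows from Propositions 4.2 and 3.2. ∎

*Proof of Result 1.* Given $H$, construct a model of the family with treewidth at least $|V_H|^c$. Convert it to a system by Fact 2.2, and apply Theorem 5.1. ∎

The model used in this reduction depends only on the size of $H$, and the graph $H$ itself is encoded entirely in the evidence. This gives two further consequences.

**Corollary 5.4.** *Let $\mathcal M$ be as in Result 1.*

1. *Unless $\mathrm P^{\#\mathrm P}\subseteq\mathrm P/\mathrm{poly}$, the models of $\mathcal M$ have no polynomial-size representation that supports inference in polynomial time, even with unlimited preprocessing.*
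2. *Under the randomized Exponential Time Hypothesis, there is $\delta>0$ such that $\mathrm{Inference}(\mathcal M)$ cannot be solved in time $2^{\mathrm{tw}^\delta}$ times a polynomial.*

*Proof.* For the first claim, use the representations of the constructed models as advice, and recall that $\mathrm{ZPP}/\mathrm{poly}=\mathrm P/\mathrm{poly}$.

For the second claim, compose Result 1 with a reduction from 3-SAT. On formulas of size $N$, the queried models have size, and hence treewidth, at most $N^b$ for a constant $b$. Taking $\delta<1/b$ would solve 3-SAT in randomized time $2^{o(N)}$, which the hypothesis excludes by the sparsification lemma. ∎

## 6 Results for Formulas and Queries

We now apply Theorem 5.1 to two settings where lower bounds for general families concerned circuit size [1, 2]. A monotone CNF or DNF formula is *minimal* if no clause contains another. Its *primal graph* joins the variables that occur in a common clause.

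**Theorem 6.1.** *Let $\mathcal F$ be a family of minimal monotone CNF formulas, or of minimal monotone DNF formulas, with bounded clause size and boundedly many occurrences of each variable. Consider the problem of computing the probability of a formula of $\mathcal F$, given independent rational probabilities on its variables. This problem is in polynomial time if the primal graphs have bounded treewidth. It is #P-hard under ZPP reductions if they are treewidth-constructible.*

*Proof.* By duality, it suffices to consider DNF formulas. Take the clauses as interactions of weight $0$. By minimality this is a system, and its graph is the primal graph. If each variable $v$ is true with probability $\lambda_v/(1+\lambda_v)$, then the formula is false with probability $Z_V(\lambda)/\prod_v(1+\lambda_v)$. Hardness thus follows from Theorem 5.1. The upper bound is given by the junction tree algorithm. ∎

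We turn to probabilistic databases. Fix a union $Q$ of conjunctive queries with disequalities. Assume that $Q$ is *connected*, i.e., the relational atoms of each disjunct form a nonempty connected pattern. *Probabilistic query evaluation* (PQE) asks for the probability that $Q$ holds when the facts of an instance are kept independently with given probabilities. A *minimal match* is an inclusion-minimal set of facts satisfying $Q$, and the *match graph* joins two facts that lie in a common minimal match.

Suppose that all relations have arity at most two. A *line* is an instance consisting of a path of distinct elements, with exactly one binary fact between any two consecutive elements. Following [1], we call $Q$ *intricate* if, in every line of $2|Q|+2$ facts, some minimal match contains the two middle facts.

**Theorem 6.2.** *Let $Q$ be as above.*

1. *Consider a family of instances, of any fixed arity, in which each element occurs in boundedly many facts. Then PQE for $Q$ is in polynomial time if the match graphs have bounded treewidth. It is #P-hard under ZPP reductions if they are treewidth-constructible.*
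2. *If the arity is at most two and $Q$ is intricate, then PQE for $Q$ is #P-hard under ZPP reductions on every treewidth-constructible instance family, with no bound on the degree.*

*Proof.* For the first claim, the minimal matches are the clauses of a minimal monotone DNF formula expressing $Q$ on the instance. They have bounded size. As $Q$ is connected, each fact occurs in boundedly many of them. So Theorem 6.1 applies.

For the second claim, construct an instance of large treewidth. By Theorem 2.5, find in its Gaifman graph a subdivided wall of large treewidth and of girth greater than $2|Q|+2$. Keep one binary fact for each edge of this subgraph, and give probability $0$ to all other facts. The kept instance has bounded degree.

Any two kept facts that share an element are the middle facts of a line of $2|Q|+2$ kept facts. So they lie in a common minimal match of that line, which is also a minimal match of the kept instance. The match graph thus contains the line graph of the subdivided wall, and it has large treewidth by (1). We conclude by Theorem 5.1, using the system from the proof of Theorem 6.1. ∎

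It is shown in [1] that every connected query of this kind that is not intricate has, on some treewidth-constructible family, constant-width OBDDs computable in polynomial time. PQE is tractable on that family. Hence, unless #P has randomized polynomial-time algorithms, the intricate queries are exactly the connected queries that are hard on all treewidth-constructible families.

Three examples show why Result 1 needs its hypotheses.

- *Bounded degree.* The positive pairwise model $w(X)=2^{\binom{|X|}2}$ has a complete Markov graph. Its partition function is a linear combination of elementary symmetric polynomials in $\lambda$, so it is easy to compute.
- *Permissiveness.* The natural model for the perfect matchings of a square grid, with one variable per edge, has a factor graph of unbounded treewidth. Yet it is tractable under arbitrary evidence [14].
- *Evidence.* The zero-field Ising model on planar graphs is positive, and it is tractable when no evidence is given [14].

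Two questions remain open. The first is to classify the families that are not permissive, where Pfaffian algorithms must be taken into account. The second is to handle hard evidence only, i.e., weights in $\{0,1\}$. Our proof does not cover this case, because it interpolates to reach the zeros of Step 3 in Section 3.

## A Proof of Fact 2.2

Let $V$ be the set of pairs $(v,a)$, where $v$ is a variable of the model and $a\ne0$ is one of its states. A set $X\subseteq V$ with at most one pair per variable encodes an assignment $x$, in which the absent variables have state $0$. For such a set, put $w(X)=W(x)/W(0,\dots,0)$. For any other set, put $w(X)=0$. By permissiveness, the sets of positive weight are closed under taking subsets.

For nonempty $f\subseteq V$, define
$$\theta_f=\begin{cases}\prod_{Y\subseteq f}w(Y)^{(-1)^{|f\setminus Y|}}&\text{if }w(f)>0,\\ 0&\text{if }f\text{ is inclusion-minimal with }w(f)=0,\\ 1&\text{otherwise.}\end{cases}$$
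Möbius inversion gives $w(X)=\prod_{f\subseteq X}\theta_f$ when $w(X)>0$, and both sides vanish otherwise. Taking as interactions the sets $f$ with $\theta_f\ne1$ yields a system. With $\lambda_{v,0}=1$ for all $v$, the inference problem returns $W(0,\dots,0)\,Z_V(\lambda)$.

**Bounded degree.** We claim that every interaction $f$ either consists of two states of one variable, or involves only variables of a single scope.

Suppose first that $w(f)>0$ and that no scope contains all the variables of $f$. Each potential then ignores some element of $f$, so its contribution to the alternating product is $1$. Hence $\theta_f=1$.

Suppose next that $\theta_f=0$ and that $f$ encodes an assignment. Some potential vanishes on this assignment. It also vanishes on the restriction of $f$ to its scope, so by minimality $f$ equals this restriction. Finally, a minimal set of weight $0$ that encodes no assignment consists of two states of one variable.

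This proves the claim. The system therefore has bounded degree, and it can be computed by local enumeration.

**Treewidth.** We claim that two distinct variables $u,v$ are adjacent in the Markov graph exactly when some interaction contains a state of each.

If there is no such interaction, then $W$ is the product of a function ignoring $u$ and a function ignoring $v$. This gives conditional independence.

Otherwise, choose such an interaction $f$ that is inclusion-minimal. By the previous claim, or because its proper subsets are feasible, $f$ contains only one state of each variable. Let $y$ and $y'$ be its states of $u$ and $v$, and put $X=f\setminus\{y,y'\}$. Then
$$w(X)\,w(f)=\theta_f\,w(X\cup\{y\})\,w(X\cup\{y'\}).$$
The last two factors are positive and $\theta_f\ne1$, so $u$ and $v$ are not conditionally independent.

The states of one variable that form feasible singletons are pairwise adjacent in the graph of the system, and its other states are isolated. Contracting these cliques gives the Markov graph, up to isolated vertices. So the treewidth of the system is at least that of the model.

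Finally, the $\theta_f$ express $W$ as a product of factors on cliques of the Markov graph. Running the junction tree algorithm on this factorization gives the stated time bound. ∎

## B Proof of Fact 2.3

Suppose that $w$ factors along a partition $U=A\cup B$ into nonempty sets. As $U$ is connected, some interaction contained in $U$ meets both parts. Choose such an interaction $f$ that is inclusion-minimal. Every other interaction inside $f$ lies in one part, so
$$w(f)=\theta_f\,w(f\cap A)\,w(f\cap B).$$
The sets $f\cap A$ and $f\cap B$ are proper subsets of $f$, so they are feasible. The assumed factorization then forces $\theta_f=1$, a contradiction.

Now suppose that the multilinear polynomial $Z_U$ is a product of two nonconstant polynomials. These must use disjoint sets of variables. As $Z_U$ has constant term $1$, we can normalize both to have constant term $1$. Comparing coefficients gives a factorization of $w$ of the kind just excluded. ∎

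## C Proof of Fact 2.4

We obtain $Z_U$ from $Z_V$ by giving weight $0$ to the variables outside $U$.

Let $\lambda$ be any rational vector, and let $\mathbf 1$ be the all-ones vector. The polynomial $s\mapsto Z_V(\lambda+s\mathbf 1)$ has degree at most $|V|$. Its argument is nonnegative when $s\ge\max_v|\lambda_v|$. We interpolate it from $|V|+1$ such values of $s$, and we evaluate it at $s=0$.

For a vector $\lambda+i\lambda'$ over $\mathbb Q(i)$, we interpolate $s\mapsto Z_V(\lambda+s\lambda')$ from rational values of $s$ and evaluate it at $s=i$. Interpolating once more, from $2|V|+1$ values of $\varepsilon$, proves the first claim.

For the second claim, let $N\subseteq U$ be the bounded set of variables on which $g$ depends, and fix the weights outside $N$. The resulting multilinear polynomial has $2^{|N|}$ coefficients, which we recover from its values on $\{0,1\}^N$. The required sum is obtained by multiplying the coefficient of each $X\subseteq N$ by $g(X)\lambda^X$ and adding the results. ∎
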